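\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\diff}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Circle-invariant fat bundles and Morse theory on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fine and Panov that $S^4$ and $\CPbar$ are the only closed 4-manifolds carrying a circle-invariant fat $\SO(3)$-bundle. The length of the moment map is a Morse--Bott function away from its zeros. It has at most two saddle points, and the manifold can be read off from its handles. Neither the classification of circle actions on 4-manifolds nor the Poincar\'e conjecture is needed. The same description shows that the circle action is linear, which answers a question of Fine and Panov.
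\end{abstract}

\section{Overview}

\subsection{The main result}

Throughout, $M$ is a closed connected smooth 4-manifold and $E\to M$ is an $\SO(3)$-bundle, that is, an oriented Euclidean vector bundle of rank three.

\begin{definition}
A metric connection in $E$, with curvature $F$, is \emph{definite} if $F(u,v)\neq0$ for every linearly independent pair $u,v\in T_xM$. It is \emph{$S^1$-invariant} if it is preserved by an action of $S^1$ on $E$, by fibrewise linear isometries, which covers a faithful action on $M$.
\end{definition}

These are the fat connections of Weinstein \cite{We} for the group $\SO(3)$ and a four-dimensional base. Such a connection orients $M$ (see \S\ref{definite}), and we always use this orientation. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Fine--Panov \cite{FP15}]\label{main}
Suppose that $M$ carries an $S^1$-invariant definite connection. Then there is an orientation-preserving diffeomorphism from $M$ to $S^4$ or to $\CPbar$.
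\end{theorem}

Both manifolds also have non-linear circle actions (see \cite{Pao}), and \cite[\S7]{FP15} asks whether these can be excluded. One further lemma shows that they can.

\begin{theorem}\label{linear}
The diffeomorphism in Theorem~\ref{main} can be chosen to carry the given circle action to a linear one.
\end{theorem}

\subsection{Relation with symplectic geometry}

The original proof, which is the only earlier one we know, takes place on the unit sphere bundle $Z\subset E$. This is a symplectic Fano 6-manifold with a Hamiltonian circle action. Fine and Panov follow the Hamiltonian along lifts of isotropy spheres, and use an adjunction inequality to list the possible arcs and circles of such spheres. The $G$-signature theorem then decides which configurations can coexist. Finally, $M$ is identified by Fintushel's classification of circle actions \cite{Fi}, which depends on Perelman's proof of the Poincar\'e conjecture. Hamiltonian circle actions on general symplectic Fano 6-manifolds were later studied by Lindsay and Panov \cite{LP}.

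The proof below stays on $M$ and needs none of these steps. It uses a single function $h$, which up to normalisation is the fibrewise maximum of the Hamiltonian on $Z$. Two features of the symplectic argument survive, and we prove both directly. The value of $h$ at a fixed point is the sum of the weights, and $h$ changes by a multiple of $m$ between fixed points joined by a sphere with stabiliser $\Z_m$. Their counterparts on $Z$ are in \cite[\S3.2, \S5]{FP15}; see also \cite{Ka,LP}.

\subsection{Relation with Riemannian geometry}

The function $h$ is the length of a section $\mu$ of $E$, the usual moment of an invariant connection \cite{BV}. For the Levi-Civita connection of a quaternion-K\"ahler manifold, $\mu$ is the moment map of Galicki and Lawson \cite{GL}. In that setting Battaglia \cite{Ba} developed the Morse theory of $|\mu|^2$, and proved that the zero set of $\mu$ is connected when the scalar curvature is positive. Our \S\ref{moment} carries this picture over to definite connections, using the standard arguments of Frankel \cite{Fr} and Atiyah \cite{At}. The new step is the bound on the number of saddle points in \S\ref{isolated}.

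On an oriented Riemannian 4-manifold, the Levi-Civita connection in $\Lambda^+$ is definite when $(W^++s/12)^2>\Ric_0^*\Ric_0$; see \cite[\S3]{FP09}. Theorem~\ref{linear} therefore has the following consequence.

\begin{corollary}
On a closed connected oriented Riemannian 4-manifold satisfying this inequality, a faithful isometric circle action is equivariantly diffeomorphic to a linear action on $S^4$ or $\CPbar$.
\end{corollary}

For positive sectional curvature, the corresponding statement is the refinement by Grove and Wilking \cite{GW} of the theorem of Hsiang and Kleiner \cite{HK}.

\subsection{Outline of the proof}

In \S\ref{moment} we show that $h$ vanishes on exactly one orbit $O$ and attains its maximum at a single point or along a connected surface. Every other critical point is a saddle of index two, with weights $(m,-k)$, $m>k\geq1$, and height $m-k$. If the maximum is a surface there are no saddles, and $M$ is identified at once in \S\ref{nonisolated}.

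The main point, in \S\ref{isolated}, is this. The flow lines descending from a saddle have stabiliser $\Z_m$. To reach another saddle they would have to drop by a multiple of $m$, but they start at height less than $m$. So they run all the way down to $O$, where there is room for only two such families. It follows that $M$ with a ball removed is either a ball or a disc bundle over $S^2$, and this proves Theorem~\ref{main}.

Theorem~\ref{linear} is proved in \S\ref{linearity}.

\section{Preliminaries}

\subsection{Circle actions}

Let $S^1$ act faithfully on $M$, with $M$ oriented. At a fixed point there are complex coordinates, compatible with the orientation, in which $e^{it}$ acts by $(z_1,z_2)\mapsto(e^{iat}z_1,e^{ibt}z_2)$. The \emph{weights} $(a,b)$ are defined up to order and a common sign. The stabiliser of any point acts faithfully on the normal space to its orbit, so $a$ and $b$ are coprime. By a \emph{linear ball} we mean the unit ball of an orthogonal representation of $S^1$ on $\R^4$.

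We use three standard results of differential topology. Corners are rounded without comment.

\begin{itemize}
\item \emph{Morse theory} \cite{Mi,Wa}. For an invariant Morse--Bott function, passing a critical manifold of index $\lambda$ attaches a bundle of $\lambda$-handles to the sublevel set, equivariantly. If the descending discs of the critical points between two regular levels all reach the lower level, the handles can be attached simultaneously, along the spheres in which these discs meet that level.

\item \emph{Uniqueness of tubular neighbourhoods} \cite[VI.2]{Br}. Two invariant tubular neighbourhoods of a compact invariant submanifold differ, after an equivariant isotopy fixing the submanifold, by an equivariant isometry of the normal bundle.

\item \emph{Cerf's theorem} \cite{Ce}. Every diffeomorphism of $S^3$ extends to a diffeomorphism of $B^4$.
\end{itemize}

Cerf's theorem is only a shortcut. The elementary Lemma~\ref{extension} can be used in its place.

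\subsection{Definite connections}\label{definite}

Identify $\mathfrak{so}(E)$ with $E$ by the cross product, so that $F$ is an $E$-valued 2-form, and put
\[
\Phi(e)=-\langle F,e\rangle\in\Lambda^2T_x^*M\qquad(e\in E_x).
\]
For $u\neq0$, definiteness says that $F(u,\cdot)\colon T_xM/\R u\to E_x$ is injective. Both spaces have dimension three, so it is onto. Hence \emph{$\Phi(e)$ is non-degenerate for every $e\neq0$}. As $E_x\setminus0$ is connected, the forms $\Phi(e)\wedge\Phi(e)$ all define the same orientation. This is the orientation of $M$ used in \cite{FP15}.

The wedge product is positive definite on the rank three bundle $\Phi(E)$. By linear algebra, $\Phi(E)$ is then the bundle $\Lambda^+$ of self-dual forms of a unique conformal structure \cite[\S1.1]{DK}. For an $S^1$-invariant connection this conformal structure is invariant, and we fix an invariant metric in it. Thus
\[
\Phi\colon E\to\Lambda^+
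\]
is an equivariant isomorphism of vector bundles.

\section{The moment map}\label{moment}

From now on $\nabla$ is an $S^1$-invariant definite connection in $E$. Let $X$ be the vector field generating the action on $M$, and let $L_X$ be the Lie derivative on sections of $E$. The difference $\nabla_X-L_X$ is a skew endomorphism of $E$, so it is the cross product with an invariant section $\mu$. We put
\[
h=|\mu|.
\]
At a fixed point $p$ we have $\nabla_X=0$, so $e^{it}$ acts on $E_p$ as the rotation about $\mu(p)$ through the angle $t\,h(p)$.

Invariance of the connection means that $[L_X,\nabla_Y]=\nabla_{[X,Y]}$ for all vector fields $Y$. Therefore $F(X,Y)=[\nabla_X-L_X,\nabla_Y]$, which says that
\begin{equation}\label{dmu}
\nabla\mu=-F(X,\cdot).
\end{equation}
In particular $\mu$ is not identically zero. Where $h>0$, pairing \eqref{dmu} with $\mu/h$ gives
\begin{equation}\label{dh}
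\diff h=\iota_X\omega,\qquad\text{where }\omega=\Phi(\mu/h).
\end{equation}
Since $\omega$ is non-degenerate, the critical points of $h$ in $\{h>0\}$ are exactly the fixed points there.

\subsection{The fixed points}

\begin{lemma}\label{fixed}
Let $p$ be a fixed point. If $h(p)=0$, its weights are $(1,-1)$. If $h(p)>0$, there are coordinates at $p$, with weights $(a,b)$, in which
\[
h=(a+b)-c\left(a|z_1|^2+b|z_2|^2\right)+O(|z|^3)\qquad\text{for some }c>0.
\]
\end{lemma}

\begin{proof}
In unitary coordinates on $T_pM$ with weights $(a,b)$, the circle rotates $\Lambda^+_p$ about the K\"ahler form $\omega_0$ with speed $a+b$. (Here $\Lambda^+$ has its natural orientation.) If $h(p)=0$, the action on $E_p\cong\Lambda^+_p$ is trivial. So $a+b=0$, and the weights are $(1,-1)$ because they are coprime.

If $h(p)>0$, then $\omega_p$ is a non-zero invariant self-dual form. We can thus choose the unitary coordinates so that $\omega_p=2c\,\omega_0$ with $c>0$, and transfer them to $M$ by the exponential map. Then \eqref{dh} gives
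\[
h=h(p)-c\left(a|z_1|^2+b|z_2|^2\right)+O(|z|^3).
\]
The isomorphism $\Phi$ intertwines the rotation about $\mu(p)$ with speed $h(p)$ and the rotation about $\omega_0$ with speed $a+b$. It takes $\mu(p)$ to a positive multiple of $\omega_0$. Hence $h(p)=\varepsilon(a+b)$, where $\varepsilon=\pm1$ according to whether $\Phi$ preserves orientation. This sign does not depend on $p$. At a maximum of $h$ we have $a,b\geq0$, so $\varepsilon=1$.
\end{proof}

It follows that $h$ is Morse--Bott on $\{h>0\}$, with integer critical values. As $a+b>0$ and the weights are coprime, each critical component is one of the following:
\begin{enumerate}
\item an isolated local maximum, with $a,b\geq1$;
\item a surface of local maxima, with weights $(1,0)$, on which $h=1$;
\item a \emph{saddle}: a point of index two, with weights $(m,-k)$ where $m>k\geq1$. Here $h=m-k$, and the descending direction is the one of weight $m$.
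\end{enumerate}

\subsection{The minimum and the maximum}

\begin{lemma}\label{zeros}
The zero set of $h$ consists of finitely many orbits. For small $\delta>0$, the set $N=\{h\leq\delta\}$ is equivariantly diffeomorphic to their normal disc bundle.
\end{lemma}

\begin{proof}
Let $\mu(p)=0$ and let $v$ be a unit vector normal to the orbit of $p$. Trivialise $E$ along $\exp(tv)$ by parallel transport. If $p$ is not fixed, \eqref{dmu} gives
\[
\mu(\exp tv)=-t\,F_p(X,v)+O(t^2).
\]
If $p$ is fixed, then $X=t\,Jv$ along this geodesic in normal coordinates, where $J$ generates the action on $T_pM$. The weights are $(1,-1)$, so $Jv$ is a unit vector orthogonal to $v$, and \eqref{dmu} gives
\[
\mu(\exp tv)=-\tfrac12t^2F_p(Jv,v)+O(t^3).
\]
In both cases the leading coefficient is non-zero, by definiteness. So $h(\exp tv)$ has positive derivative for small $t>0$, uniformly in $v$. The zero orbits are therefore isolated, and small sublevel sets are star-shaped neighbourhoods of them.
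\end{proof}

We fix such a $\delta<1$.

\begin{lemma}\label{connected}
The zero set of $h$ is a single orbit $O$, and the set of local maxima of $h$ is connected.
\end{lemma}

\begin{proof}
Every critical component in $\{h\geq\delta\}$ has index at least two, so passing it does not change the number of components of the sublevel set. Since $M$ is connected, $N$ is non-empty and connected.

The set $\{h\geq\delta\}$ is connected too, because $O$ has codimension at least three. Build it from the top down. Each component of the set of local maxima starts a new piece. Each saddle adds a 2-handle, which cannot join two pieces. So there is only one such component.
\end{proof}

There are now two possibilities for $N$.
\begin{itemize}
\item If $O$ is a point, $N$ is the linear ball with weights $(1,-1)$. The action on $\partial N$ is free.
\item If $O$ is a circle, $N=S^1\times_\Gamma B^3$, where the finite cyclic group $\Gamma$ is the stabiliser of $O$. It acts on $B^3$ faithfully and preserves orientation, so it acts by rotations about an axis. The two orbits $C_\pm\subset\partial N$ through the ends of the axis have stabiliser $\Gamma$, and \emph{all other orbits in $\partial N$ are free}.
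\end{itemize}

\section{The case of non-isolated fixed points}\label{nonisolated}

\begin{proposition}\label{surface}
If the action has a non-isolated fixed point, then $M$ is equivariantly diffeomorphic to $S^4$ or $\CPbar$ with a linear action.
\end{proposition}

\begin{proof}
By Lemmas~\ref{fixed} and~\ref{connected}, the maximum of $h$ is $1$ and is attained on a connected fixed surface $\Sigma$. A saddle would have height at least $1$ without being a maximum, so there are none. Hence $\{h\geq\delta\}$ is the normal disc bundle of $\Sigma$, whose fibres are rotated with weight one. In other words, the action on $\partial N$ is free and
\[
M=N\cup\left(\partial N\times_{S^1}D^2\right),
\]
glued by the identity of $\partial N$. So $N$ determines $M$ together with its action.

If $O$ is a circle, freeness makes $\Gamma$ trivial, and
\[
M=(S^1\times B^3)\cup(D^2\times S^2)=\partial(D^2\times B^3)=S^4.
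\]
If $O$ is a point, reverse the orientation, so that $N$ has weights $(1,1)$. Then we are collapsing the Hopf circles in the boundary of the unit ball of $\C^2$, which gives $\CP$. So $M=\CPbar$. In both cases the action is linear.
\end{proof}

\section{The case of isolated fixed points}\label{isolated}

Now suppose that all fixed points are isolated, so that $h$ has its maximum $h_{\max}$ at a single point. Then $B=\{h\geq h_{\max}-\delta\}$ is a linear ball. The rest of the manifold,
\[
W=\{h\leq h_{\max}-\delta\},
\]
consists of $N$ and one 2-handle for each saddle. Its boundary is $\partial B=S^3$.

\subsection{There are at most two saddles}

\begin{lemma}\label{key}
Let $p$ be a saddle with weights $(m,-k)$. Its descending disc reaches $\partial N$, and meets it in one orbit with stabiliser $\Z_m$.
\end{lemma}

\begin{proof}
Near $p$ the descending disc is equivariantly a graph over the plane of weight $m$. So it is swept out by rotating a single gradient line $\gamma$, whose points have stabiliser $\Z_m$. If $\gamma$ does not reach $\partial N$, it converges to a fixed point $q$ with
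\begin{equation}\label{heights}
0<h(q)<h(p)=m-k<m.
\end{equation}
For $x\in\gamma\cup\{p,q\}$, the element $e^{2\pi i/m}$ acts on $E_x$ and fixes $\mu(x)\neq0$. It is therefore a rotation about $\mu(x)$ through a multiple of $2\pi/m$. By continuity the angle, taken modulo $2\pi$, is independent of $x$. It equals $2\pi h(p)/m$ at $p$ and $2\pi h(q)/m$ at $q$. Hence $h(p)\equiv h(q)\pmod m$, which contradicts \eqref{heights}.
\end{proof}

\begin{corollary}\label{two}
There are at most two saddles. If there are any, then $O$ is a circle, and their handles are attached to $N$ along one or both of $C_\pm$.
\end{corollary}

\begin{proof}
Since $m\geq2$, the orbit given by Lemma~\ref{key} is not free. Different saddles have disjoint descending discs, and the only orbits in $\partial N$ which can be non-free are $C_\pm$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

\begin{proposition}\label{bundle}
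Equivariantly, $W$ is either a linear ball or a linear disc bundle of degree $-1$ over $S^2$.
\end{proposition}

\begin{proof}
If there are no saddles then $W\cong N$. Its boundary is $S^3$, which is not an $S^2$-bundle over a circle. So $O$ is a point and $W$ is a linear ball.

Otherwise, write $B^3=[-1,1]\times D^2$, the first factor being the axis of $\Gamma$. This presents $N$ as a linear $D^2$-bundle over the annulus $(S^1/\Gamma)\times[-1,1]$, whose boundary circles are $C_\pm$. The parts of the bundle over these circles are tubular neighbourhoods of $C_\pm$ in $\partial N$. By Corollary~\ref{two} and the uniqueness of tubular neighbourhoods, we may assume that each handle $D^2\times D^2$ is attached to one of them by an equivariant fibrewise isometry. So $W$ is a linear disc bundle over the annulus with one or both of its ends capped off.

With one saddle the base is a disc, and $W$ is a linear ball.

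With two saddles the base is a sphere, whose poles have weights $(m,-k_1)$ and $(m,-k_2)$, where $m=|\Gamma|$. Orient the sphere so that its tangent weights at these poles are $m$ and $-m$. The fibre weights are then $-k_1$ and $k_2$. An equivariant clutching function winds $-k_1-k_2$ times while the equator is traversed $m$ times, so the degree is
\[
d=-\frac{k_1+k_2}{m}<0.
\]
Finally $\Z/d\Z=H_1(\partial W)=0$, so $d=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{surface} we may assume that the fixed points are isolated. By Proposition~\ref{bundle}, $W$ is the complement of an open ball in $S^4$ or in $\CPbar$, as an oriented manifold. We recover $M$ by gluing in the ball $B$, and by Cerf's theorem the result does not depend on the gluing map.
\end{proof}

\section{Linearity of the action}\label{linearity}

To prove Theorem~\ref{linear} it remains to glue in $B$ equivariantly. The next lemma is of a standard kind, and we include its proof. It relies on the fact that a compactly supported diffeomorphism of an open annulus is isotopic, with compact support, to a power of the Dehn twist \cite[Proposition~2.4]{FM}.

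\begin{lemma}\label{extension}
Let $S^1$ act on $\C^2$ with coprime weights $a,b\geq1$. Every equivariant diffeomorphism $\phi$ of $S^3$ is equivariantly isotopic to the identity, and so extends equivariantly over $B^4$.
\end{lemma}

\begin{proof}
Let $T^2$ be the diagonal torus and let $K_1,K_2\subset S^3$ be the coordinate circles. For a smooth path $\tau\colon[0,1]\to T^2$, call $z\mapsto\tau(|z_1|^2)z$ a \emph{twist}. Twists are equivariantly isotopic to the identity, because the space of paths is connected. We may therefore compose $\phi$ with them freely.

If $K_i$ is not a free orbit, it is the only orbit with its stabiliser, so $\phi$ preserves it. The free orbits form a connected surface, and compactly supported isotopies of this surface lift to $S^3$. So we can arrange that $\phi$ preserves both $K_1$ and $K_2$. After composing with an element of $T^2$, it fixes them pointwise. It then preserves their linking number, and hence the orientation of $S^3$. By the uniqueness of tubular neighbourhoods, we can assume that near each $K_i$ it rotates the normal discs, through an angle which is constant by equivariance. A twist now makes $\phi$ the identity near $K_1\cup K_2$.

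The complement of $K_1\cup K_2$ is a principal circle bundle over the annulus $(T^2/S^1)\times(0,1)$, on which $\phi$ induces a compactly supported diffeomorphism. Every power of the Dehn twist is induced by a twist with $\tau=1$ near $0$ and $1$. So, after a twist and a lifted isotopy, $\phi$ induces the identity on the annulus.

Now $\phi(z)=g(z)\cdot z$ for a smooth invariant map $g\colon S^3\to S^1$, equal to $1$ near $K_1\cup K_2$. Write $g=e^{iu}$. The real function $u$ is invariant because orbits are connected, and $z\mapsto e^{isu(z)}\cdot z$, $0\leq s\leq1$, is the required isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By Proposition~\ref{surface} we may again assume that the fixed points are isolated. We claim that $W$ is equivariantly the complement of the interior of a linear ball $B_0$ in $S^4$ or $\CPbar$, with a linear action.

If $W$ is a linear ball, take its double. Otherwise $m=k_1+k_2$, in the notation of the proof of Proposition~\ref{bundle}. The equivariant bundle $W$ is determined by its weights at the poles, since these determine the clutching function up to a constant. The same weights occur for a neighbourhood of the line $z_0=0$ in $\CPbar$, with the action
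\[
[z_0:z_1:z_2]\mapsto[z_0:e^{ik_1t}z_1:e^{-ik_2t}z_2].
\]
The complement of this neighbourhood is a linear ball about $[1:0:0]$, which proves the claim.

The absolute values of the weights of a linear ball are determined by the stabilisers on its boundary. Since $\partial B_0=\partial W=\partial B$, the balls $B_0$ and $B$ are isomorphic. By Lemma~\ref{extension}, the identity of $W$ extends to an equivariant diffeomorphism from $M=W\cup B$ to $W\cup B_0$.
\end{proof}

\section{Further directions}

Fine and Panov also propose classifying 4-orbifolds with $S^1$-invariant definite connections \cite[\S7]{FP15}. Equations \eqref{dmu} and \eqref{dh} are local and remain valid there. However, the weights become rational numbers, and the congruence in Lemma~\ref{key} would have to take the local groups into account. Their conjecture that $S^4$ and $\CPbar$ are the only closed 4-manifolds with a positive definite connection (the case $\varepsilon=1$ above), with no symmetry assumed, lies outside the reach of this method.

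\end{document}
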